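\documentclass[12pt]{amsart}

\usepackage{mathrsfs,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{que}[theorem]{Question}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\let \la=\lambda
\let \e=\varepsilon
\let \d=\delta
\let \o=\omega
\let \a=\alpha
\let \f=\varphi

\newcommand{\R}{{\mathbb R}}
\newcommand{\X}{{\mathbb X}}
\newcommand{\D}{{\mathscr D}}
\newcommand{\K}{{\mathscr K}}
\newcommand{\MR}{M_{\mathcal R}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}

\begin{document}
\title[The $C_p$ problem in product spaces]
{Muckenhoupt's $C_p$ problem in product spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $1<p<\infty$ and any number of parameters, we show that tensor products of Calder\'on-Zygmund operators are controlled in $L^p(w)$
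by the iterated maximal operator if and only if $w$ satisfies the $C_p$ condition on rectangles. For the strong maximal operator
this condition is not sufficient, already in the case of the double Hilbert transform.
\end{abstract}

\maketitle

\section{Introduction}
We study the multi-parameter version of the problem of describing all weights $w$ for which
\begin{equation}\label{CF}
\|Tf\|_{L^p(w)}\le C\|Mf\|_{L^p(w)},
\end{equation}
where $T$ is a Calder\'on-Zygmund operator on $\R^n$ and $M$ is the uncentered Hardy-Littlewood maximal operator over cubes.
Throughout, $1<p<\infty$, a weight is a non-negative locally integrable function, and $\av{f}{E}$ is the mean value of $f$ over $E$.

Coifman and Fefferman \cite{CF} proved (\ref{CF}) for $w\in A_{\infty}$. Muckenhoupt~\cite{M} found that, for the Hilbert transform, (\ref{CF}) forces
a weaker condition, called $C_p$: for some $r>1$ and all cubes $Q$,
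\begin{equation}\label{Cp}
\av{w^r}{Q}^{1/r}\le \frac{C}{|Q|}\int_{\R^n}(M\chi_Q)^pw.
\end{equation}
He conjectured that the converse is true as well.

Sawyer \cite{S} obtained the necessity of $C_p$ for the Riesz transforms and the sufficiency of $C_{p+\e}$, and Yabuta \cite{Y} did the same
for the Fefferman-Stein inequality with the sharp function. An example of Kahanp\"a\"a and Mejlbro \cite{KM} shows that $C_p$ does not imply $C_{p+\e}$.
Quantitative versions of Sawyer's theorem and extensions to other operators are given in \cite{Ca,CLRT,CLPR}.

Lerner \cite{L2} characterized the weak type form of (\ref{CF}) for maximal truncations by a condition $SC_p$ involving families of cubes. Very recently,
Lerner and Ombrosi \cite{LO} proved Muckenhoupt's conjecture. This settles the one-parameter problem for $p>1$.

Consider now the product space $\X=\R^{n_1}\times\dots\times\R^{n_m}$. Let $T_j$ and $M_j$ denote a Calder\'on-Zygmund operator and the maximal
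operator acting in the variable $x_j\in\R^{n_j}$. The basic singular integrals on $\X$ are the tensor products $T_1\cdots T_m$, such as the
multiple Hilbert transform. Inequality (\ref{CF}) has two natural counterparts for them:
\begin{equation}\label{it}
\|T_1\cdots T_mf\|_{L^p(w)}\le C\|M_1\cdots M_mf\|_{L^p(w)}
\end{equation}
and
\begin{equation}\label{st}
\|T_1\cdots T_mf\|_{L^p(w)}\le C\|\MR f\|_{L^p(w)}.
\end{equation}
Here $\MR$ is the strong maximal operator, taken over all rectangles $R=Q_1\times\dots\times Q_m$ with $Q_j$ a cube in $\R^{n_j}$.
We have $\MR f\le M_1\cdots M_mf$, with equality when $f=\chi_R$. Hence both inequalities suggest the same class of weights.

\begin{definition}\label{rect}
A weight $w$ belongs to $C_p(\X)$ if there are $C>0$ and $r>1$ such that, for all rectangles $R$,
$$\av{w^r}{R}^{1/r}\le \frac{C}{|R|}\int_{\X}(\MR\chi_R)^pw.$$
\end{definition}

For product $A_p$ weights, (\ref{it}) and (\ref{st}) hold because the singular integral is bounded on $L^p(w)$; see \cite{RFS}.
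For product $A_{\infty}$ weights, related estimates are part of the theory of weighted Hardy spaces; see \cite{DHLW}.
We know of no earlier result for $C_p(\X)$, a class whose members may vanish on large sets.
Our main theorem says that Muckenhoupt's conjecture is true for (\ref{it}).

\begin{theorem}\label{main}
Let $1<p<\infty$ and $m\ge 1$, and let $w$ be a weight on $\X$. The following conditions are equivalent.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item $w\in C_p(\X)$.
\item For any Calder\'on-Zygmund operators $T_1,\dots,T_m$ with Dini-continuous kernels, (\ref{it}) holds for all bounded compactly supported $f$.
\item The same holds whenever each $T_j$ is a Riesz transform.
\end{enumerate}
\end{theorem}

The case $m=1$ is the theorem of Lerner and Ombrosi combined with the necessity results of \cite{M,S}.
Theorem \ref{main} also shows that $C_p(\X)$ is necessary for (\ref{st}). It is not sufficient. Let $H_1H_2$ be the double Hilbert transform.

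\begin{theorem}\label{ex}
For every $1<p<\infty$, there exist a bounded weight $w\in C_p(\R\times\R)$ and bounded compactly supported functions $f_L$, $L\ge 3$, such that
$$\sup_L\|\MR f_L\|_{L^p(w)}<\infty\quad\text{and}\quad \lim_{L\to\infty}\|H_1H_2f_L\|_{L^p(w)}=\infty.$$
\end{theorem}

Theorem \ref{main} does not follow by applying the one-parameter result $m$ times. For $m=2$, the first application leaves us with the inequality
$$\|M_1T_2f\|_{L^p(w)}\le C\|M_1M_2f\|_{L^p(w)},$$
in which $M_1$ need not be bounded on $L^p(w)$. Nor can one copy the one-parameter proof with rectangles in place of cubes, since
sparse domination with $L^1$ averages over rectangles fails even for $\MR$ \cite{BCOR}.
We regard instead the last inequality as (\ref{CF}) for the norm $\|M_1\,\cdot\,\|_{L^p(w)}$, and we extend the $C_p$ condition from weights to norms.

By a function norm we mean a homogeneous and subadditive functional $\|\cdot\|_Z$ on measurable functions on $\X$, with values in $[0,\infty]$,
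such that $|f|\le |g|$ a.e. implies $\|f\|_Z\le\|g\|_Z$, and $0\le f_k\uparrow f$ implies $\|f_k\|_Z\uparrow\|f\|_Z$.

\begin{definition}\label{norm}
Let $y$ be one of the variables $x_j$, and let $z$ stand for the others. A function norm satisfies the $C_p$ condition in $y$ if
there are $C\ge 1$ and $0<\theta\le 1$ such that
\begin{equation}\label{CpZ}
\Big\|\Big(\sum_i\a_i\psi_i\Big)^{1/p}\Big\|_Z\le C\eta^{\theta}\Big\|\Big(\sum_i\a_i(M\chi_{Q_i})^p\Big)^{1/p}\Big\|_Z
\end{equation}
for all $\eta>0$, all sequences of cubes $Q_i$ in the $y$-space, and all measurable functions $\a_i=\a_i(z)\ge 0$ and $\psi_i=\psi_i(y,z)$ with
$$0\le\psi_i(y,z)\le\chi_{Q_i}(y)\quad\text{and}\quad\int\psi_i(y,z)\,dy\le\eta|Q_i|.$$
\end{definition}

The sufficiency part of Theorem \ref{main} results from alternating the next two statements.

\begin{theorem}\label{one}
Suppose that $\|\cdot\|_Z$ satisfies the $C_p$ condition in $y$. Let $T$ be a Calder\'on-Zygmund operator with Dini-continuous kernel acting in $y$. Then
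$$\|Tf\|_Z\le C\|M_yf\|_Z$$
for all $f\in L^2(\X)$ vanishing for large $|y|$.
\end{theorem}

\begin{theorem}\label{stab}
If $\|\cdot\|_Z$ satisfies the $C_p$ condition in each of two different variables $x$ and $y$, then the function norm $f\mapsto\|M_xf\|_Z$ satisfies
the $C_p$ condition in $y$.
\end{theorem}

In the proof of Theorem \ref{one} we borrow several ideas from \cite{LO}: the maximal averages $\o_Q$, the separate treatment of the cubes on which they
grow rapidly, the quantity $\o_Q^{p-1}\av{f}{Q}$, and an absorption over several lattices. The telescoping and entropy arguments of \cite{LO} deal with
averages of the weight and have no meaning for a general norm. We replace them by a packing condition that reproduces itself.

Theorem \ref{stab} is the heart of the paper. The exceptional set that arises in its proof need not be small in either variable. We show that it
is the union of a set that is small in $x$ and a set that is small in $y$.

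Section 2 collects notation and auxiliary facts. Theorem \ref{one} is proved in Section 3, and Theorem \ref{stab} in Section 4.
In Section 5 we deduce Theorem \ref{main} and construct the example of Theorem \ref{ex}. Section 6 lists a few consequences and open questions.

\section{Preliminaries}
Implicit constants may depend on $p$, on the dimensions, on the operators, and on the constants in the $C_p$ conditions.
Cubes have sides parallel to the axes, and $\ell(Q)$ is the side length of $Q$.

\subsection{Dyadic lattices and sparse domination}
We use dyadic lattices in the sense of \cite{LN}. The parent of a cube $Q$ in a lattice $\D$ is denoted by $\widehat Q$, and $M^{\D}$ is the dyadic maximal operator.

By the three lattice theorem \cite{LN}, we can fix $3^n$ lattices in $\R^n$ so that every cube $Q$ lies in a cube $K$ from one of them with
$|K|\le 3^n|Q|$. From now on, a lattice means one of these. Then $Mf\lesssim\sum_{\D}M^{\D}f$. Also, since
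\begin{equation}\label{Mchi}
M\chi_Q(y)\sim\frac{|Q|}{(\ell(Q)+\text{dist}(y,Q))^n},
\end{equation}
we have
\begin{equation}\label{tail}
(M\chi_Q)^p\lesssim\sum_{\D}\ \sum_{K\in\D:\,K\supset Q}\Big(\frac{|Q|}{|K|}\Big)^p\chi_K.
\end{equation}

The vector-valued maximal inequality \cite{FS} gives, for pairwise disjoint cubes $Q_i$ and $1\le s<\infty$,
\begin{equation}\label{marc}
\int_{\R^n}\Big(\sum_i(M\chi_{Q_i})^p\Big)^s\le C_{n,p,s}\sum_i|Q_i|.
\end{equation}

A family ${\mathcal S}\subset\D$ is called sparse if, for each $Q\in{\mathcal S}$, the cubes of ${\mathcal S}$ strictly contained in $Q$ cover at most half of $Q$. Set
$$A_{\mathcal S}f=\sum_{Q\in{\mathcal S}}\av{|f|}{Q}\chi_Q.$$
A Calder\'on-Zygmund operator with Dini-continuous kernel is an $L^2$-bounded operator whose kernel is $O(|y-y'|^{-n})$ and satisfies the usual smoothness
estimate in both variables with a modulus $\varrho$ such that $\int_0^1\varrho(t)\frac{dt}{t}<\infty$.
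The following result is contained in \cite{HRT,La,L1}; our normalization of sparseness is achieved by splitting the families as in \cite[Lemma 6.6]{LN}.

\begin{theorem}\label{point}
Let $T$ be such an operator. For each compactly supported $f\in L^2(\R^n)$ there are at most $C_n$ sparse families ${\mathcal S}_j$, each contained in a lattice, such that
$|Tf|\le C_T\sum_jA_{{\mathcal S}_j}f$ a.e.
\end{theorem}

\subsection{Fast and slow cubes}
Let $f\ge 0$ be integrable on $\R^n$. Following \cite{LO}, define
$$\o_Q=\sup_{Q'\supset Q}\av{f}{Q'},$$
the supremum being over all cubes containing $Q$. Then $\av{f}{Q}\le\o_Q\le\inf_QMf$ and $\o_Q\le\|f\|_{L^1}/|Q|$. Moreover,
\begin{equation}\label{mono}
Q\subset R\quad\Longrightarrow\quad \o_R\le\o_Q\quad\text{and}\quad\o_Q|Q|\le\o_R|R|.
\end{equation}
For the last inequality, note that if $Q'\supset Q$, then $Q'\cup R$ lies in a cube of side length
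$\ell(Q')+\ell(R)-\ell(Q)\le\ell(Q')\ell(R)/\ell(Q)$.

We say that $Q\in\D$ is {\it fast} for $f$ if $\o_Q>\frac32\o_{\widehat Q}$, and {\it slow} otherwise.

\begin{lemma}\label{fs}
For $s>0$ and $R\in\D$,
\begin{equation}\label{fast}
\sum_{Q\ {\rm fast}}\o_Q^s\chi_Q\le C_s(Mf)^s
\end{equation}
and
\begin{equation}\label{slow}
\sum_{Q\subset R,\ Q\ {\rm slow}}(\o_Q|Q|)^s\chi_Q\le C_s(\o_R|R|)^s.
\end{equation}
If $f$ vanishes outside a cube $Q_0$, then every slow cube $Q$ with $\av{f}{Q}>0$ satisfies $\ell(Q)\le 3\ell(Q_0)$.
\end{lemma}

\begin{proof}
Descend along the cubes of $\D$ that contain a given point. By (\ref{mono}), $\o_Q$ does not decrease and $\o_Q|Q|$ does not increase. The former is
multiplied by at least $3/2$ at every fast cube, and the latter by at most $3/4$ at every slow cube. This gives (\ref{fast}) and (\ref{slow}).

If $\av{f}{Q}>0$, then $Q$ meets $Q_0$, and so $\o_Q\ge\|f\|_{L^1}(\ell(Q)+\ell(Q_0))^{-n}$. Also $\o_{\widehat Q}\le\|f\|_{L^1}(2\ell(Q))^{-n}$.
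For slow $Q$ this forces $2\ell(Q)\le\frac32(\ell(Q)+\ell(Q_0))$.
\end{proof}

\subsection{The $C_p$ condition in each variable}
By (\ref{Mchi}), the condition
\begin{equation}\label{fin}
\int_{\X}(\MR\chi_R)^pw<\infty
\end{equation}
does not depend on the rectangle $R$.

\begin{lemma}\label{diff}
Let $u,v\ge 0$ be measurable on $\X$, and let $v$ satisfy (\ref{fin}). If $\int_Ru\le\int(\MR\chi_R)^pv$ for all rectangles $R$, then $u\lesssim v$ a.e.
\end{lemma}

\begin{proof}
Let $R_0$ be the unit cube centered at the origin, let $\kappa=(\MR\chi_{R_0})^p$, and use the subscript $t$ for $L^1$-normalized dilations.
Apply the hypothesis to $R=a+tR_0$ and integrate against $\f(a)\,da$, where $\f\ge 0$ is continuous with compact support. This yields
$$\int u\,\big(\f*(\chi_{R_0})_t\big)\le\int v\,(\f*\kappa_t).$$
As $p>1$, (\ref{Mchi}) shows that $\kappa\in L^1$ and that $\f*\kappa_t\le C_{\f}\kappa$ for $t\le 1$. Letting $t\to 0$, we get
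$\int u\f\le\|\kappa\|_{L^1}\int v\f$ by Fatou's lemma and dominated convergence.
\end{proof}

\begin{lemma}\label{sep}
Assume (\ref{fin}). Then $w\in C_p(\X)$ if and only if, for every $j$ and for almost all values of the other variables, the function $x_j\mapsto w$
satisfies (\ref{Cp}) with $C$ and $r$ independent of these values.
\end{lemma}

\begin{proof}
We may suppose that $m\ge 2$. Let $w\in C_p(\X)$. Write $y=x_j$, fix a cube $Q$ in the $y$-space, and put
$$u(z)=\av{w(\cdot,z)^r}{Q}^{1/r},\qquad v(z)=\frac{1}{|Q|}\int(M\chi_Q)^pw(y,z)\,dy.$$
For any rectangle $R'$ in the $z$-space, H\"older's inequality gives
$$\int_{R'}u\le|R'|\av{w^r}{Q\times R'}^{1/r}\lesssim\int(\MR\chi_{R'})^pv.$$
Hence $u\lesssim v$ a.e. by Lemma \ref{diff}. It suffices to use this for cubes with rational vertices, since any cube lies in a comparable cube of this kind.

Conversely, apply (\ref{Cp}) in $x_1$, move the $L^r$ norm in the remaining variables inside the $x_1$-integral by Minkowski's inequality, and continue with $x_2,\dots,x_m$.
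Since $\MR\chi_R=\prod_jM\chi_{Q_j}$, the result is the $C_p(\X)$ condition.
\end{proof}

\section{The $C_p$ condition for function norms}
In this section $\|\cdot\|_Z$ satisfies the $C_p$ condition in $y\in\R^n$, and all averages and maximal functions are taken in $y$. For $h\ge 0$ we write
$$[h]=\|h^{1/p}\|_Z.$$
This functional is monotone and countably subadditive, and $[ch]=c^{1/p}[h]$.

Let $f(y,z)\ge 0$ be integrable in $y$ and vanish for $y$ outside a fixed cube $Q_0$. The numbers $\o_Q$, the fast and slow cubes, and all coefficients
and families below depend measurably on $z$. We do not indicate this dependence.

\begin{definition}\label{sub}
A family of coefficients $c_Q\ge 0$, $Q\in\D$, is {\it subordinate} to $f$ if, for all $R\in\D$ and $\la>0$,
\begin{equation}\label{pack}
\sum_{Q\subset R,\ \o_Q\le\la}c_Q|Q|\le\la^{p-1}\int_Rf.
\end{equation}
\end{definition}

Taking $R=Q$, we see that
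\begin{equation}\label{size}
c_Q\le\o_Q^{p-1}\av{f}{Q}\le\o_Q^p.
\end{equation}
Splitting into maximal dyadic subcubes, we also see that (\ref{pack}) holds for an arbitrary cube $R$.

\begin{lemma}\label{repr}
Let $\{c_Q\}_{Q\in\D}$ be subordinate to $f$, and let $\D'$ be a lattice. For $K\in\D'$ put
$$c^*_K=\sum_{Q\subset K,\ Q\ {\rm slow}}c_Q\Big(\frac{|Q|}{|K|}\Big)^p.$$
Then $\{c_K^*/C\}$ is subordinate to $f$ for some $C=C_{n,p}$.
\end{lemma}

\begin{proof}
Fix $R\in\D'$ and $\la>0$. We have
$$\sum_{K\subset R,\ \o_K\le\la}c_K^*|K|=\sum_{Q\subset R,\ Q\ \text{slow}}c_Q|Q|^p\sigma_Q,\qquad
\sigma_Q=\sum_{Q\subset K\subset R,\ \o_K\le\la}|K|^{1-p}.$$
The cubes $K$ in $\sigma_Q$ are nested, so $\sigma_Q\lesssim|Q|^{1-p}$. By (\ref{pack}), the cubes $Q$ with $\o_Q\le 3^n\la$ therefore contribute at most $C\la^{p-1}\int_Rf$.

Each of the other cubes $Q$ lies in one of the maximal cubes $P\in\D$ with $\o_P>3^n\la$. By (\ref{mono}), $\o_P\le 6^n\la$.
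If $K\supset Q$ and $|K|\le|P|$, then $K\subset 3P$, and (\ref{mono}) gives $\o_K\ge\o_{3P}\ge 3^{-n}\o_P>\la$. Hence $\sigma_Q\lesssim|P|^{1-p}$.
By (\ref{size}) and (\ref{slow}), the cubes $Q\subset P$ contribute at most a constant times
$$|P|^{1-p}\sum_{Q\subset P\cap R,\ Q\ \text{slow}}(\o_Q|Q|)^{p-1}\int_Qf\lesssim\o_P^{p-1}\int_{P\cap R}f\lesssim\la^{p-1}\int_{P\cap R}f.$$
It remains to sum over the disjoint cubes $P$.
\end{proof}

\begin{lemma}\label{key}
If $\{c_Q\}$ is subordinate to $f$, then
$$\Big[\sum_Qc_Q\chi_Q\Big]+\Big[\sum_{Q\ {\rm slow}}c_Q(M\chi_Q)^p\Big]\lesssim\|Mf\|_Z.$$
\end{lemma}

\begin{proof}
We may assume that $\|Mf\|_Z<\infty$ and, by monotone convergence, that $c_Q=0$ when $\ell(Q)<h$, for some $h>0$.
Let $B$ be the supremum of $[\sum c_Q\chi_Q]$ over all lattices and all subordinate families with this property.
By (\ref{size}) and Lemma \ref{fs}, $\sum c_Q\chi_Q\le C_{h,Q_0}(Mf)^p$, so $B<\infty$.
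The coefficients $c_K^*$ also vanish when $\ell(K)<h$. Thus, by (\ref{tail}) and Lemma \ref{repr},
\begin{equation}\label{tailB}
\Big[\sum_{Q\ \text{slow}}c_Q(M\chi_Q)^p\Big]\lesssim B.
\end{equation}

Let $\Lambda>1$. For $l\in{\mathbb Z}$, let ${\mathcal G}_l$ be the family of slow cubes with $2^{l-1}<\o_Q\le 2^l$. For $Q\in{\mathcal G}_l$ put
$$E_Q=\Big\{y\in Q:\sum_{Q'\in{\mathcal G}_l,\ Q'\subsetneq Q}c_{Q'}\chi_{Q'}(y)>\Lambda 2^{lp}\Big\}.$$
By (\ref{pack}) and Chebyshev's inequality, $|E_Q|\le|Q|/\Lambda$.
Considering the largest $Q\in{\mathcal G}_l$ for which $y\in Q\setminus E_Q$, we find that
$$\sum_{Q\in{\mathcal G}_l}c_Q\chi_{Q\setminus E_Q}(y)\le(\Lambda+1)2^{lp}.$$
This sum vanishes unless $Mf(y)>2^{l-1}$. Summing over $l$ and using (\ref{fast}) for the fast cubes, we obtain
$$\sum_Qc_Q\chi_Q\le C\Lambda(Mf)^p+\sum_{Q\ \text{slow}}c_Q\chi_{E_Q}.$$
Now (\ref{CpZ}) and (\ref{tailB}) give
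$$B\le C\Lambda^{1/p}\|Mf\|_Z+C\Lambda^{-\theta}B,$$
with $C$ independent of $h$, $Q_0$ and $\Lambda$. For large $\Lambda$ it follows that $B\lesssim\|Mf\|_Z$. Together with (\ref{tailB}), this proves the lemma.
\end{proof}

We need three special cases.

\begin{lemma}\label{three}
Let $f$ be as above, and let $\D$ be a lattice.
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item For $k\in{\mathbb Z}$, let ${\mathcal T}_k\subset\D$ consist of pairwise disjoint slow cubes with $\av{f}{Q}>2^k$. Then
$$\Big[\sum_k2^{kp}\sum_{Q\in{\mathcal T}_k}(M\chi_Q)^p\Big]\lesssim\|Mf\|_Z.$$
\item If $g_i\ge 0$ and $f^p=\sum_ig_i^p$, then $\big[\sum_i(M^{\D}g_i)^p\big]\lesssim\|Mf\|_Z$.
\item If ${\mathcal S}\subset\D$ is sparse for every $z$, then $\|A_{\mathcal S}f\|_Z\lesssim\|Mf\|_Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $c_Q=\sum_{k:\,Q\in{\mathcal T}_k}2^{kp}$. The left side of (\ref{pack}) is at most $\sum_{2^k<\la}2^{k(p-1)}\int_Rf$. So a fixed multiple of
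$\{c_Q\}$ is subordinate to $f$, and Lemma \ref{key} applies.

(b) Let ${\mathcal T}_{i,k}$ be the family of maximal cubes in $\D$ with $\av{g_i}{Q}>2^k$, and put $c_Q=\sum_{i,k:\,Q\in{\mathcal T}_{i,k}}2^{kp}$.
Then $\sum_i(M^{\D}g_i)^p\lesssim\sum_Qc_Q\chi_Q$. It suffices to check (\ref{pack}) up to a constant, and we may assume that $\o_R\le\la$, as otherwise the sum is empty.

Let $\tilde g_i$ and $\tilde f$ be obtained from $g_i\chi_R$ and $f\chi_R$ by averaging over each maximal dyadic subcube of $R$ on which the mean of $f$ exceeds $\la$.
By Minkowski's inequality, $(\sum_i\tilde g_i^p)^{1/p}\le\tilde f\le 2^n\la$. If $Q\subset R$ and $\o_Q\le\la$, then $\av{\tilde g_i}{Q}=\av{g_i}{Q}$. Hence the left side of (\ref{pack}) is at most
$$\sum_{i,k}2^{kp}|\{M^{\D}\tilde g_i>2^k\}|\lesssim\sum_i\int\tilde g_i^p\le\int\tilde f^p\lesssim\la^{p-1}\int_Rf.$$

(c) Let $c_Q=\av{f}{Q}^p$ for $Q\in{\mathcal S}$, and $c_Q=0$ otherwise. By sparseness and the weak type $(1,1)$ of $M^{\D}$, the left side of (\ref{pack}) is at most
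$$2\int\min\big(M^{\D}(f\chi_R),\la\big)^p\lesssim\la^{p-1}\int_Rf.$$
As in \cite{LO}, for $Q\in{\mathcal S}$ and $i\ge 0$ let $E_{Q,i}$ be the set of points of $Q$ that lie in exactly $i$ cubes of ${\mathcal S}$ strictly contained in $Q$.
Then $|E_{Q,i}|\le 2^{-i}|Q|$, these sets cover almost all of $Q$, and for fixed $i$ they are pairwise disjoint. Therefore, by (\ref{fast}),
$$A_{\mathcal S}f\le CMf+\sum_{i\ge 0}\Big(\sum_{Q\in{\mathcal S},\ Q\ \text{slow}}c_Q\chi_{E_{Q,i}}\Big)^{1/p}.$$
By (\ref{CpZ}) and Lemma \ref{key}, the norm of the $i$th term is at most $C2^{-i\theta}\|Mf\|_Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{one}]
The only point to settle is the measurable choice of the sparse families. Let $f_k(\cdot,z)$ be obtained by averaging $f(\cdot,z)$ over the standard dyadic
cubes of side length $2^{-k}$, and then rounding the real and imaginary parts toward zero to multiples of $2^{-k}$. Then $Mf_k\lesssim Mf$ and $f_k\to f$ in $L^2(\X)$.
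The measurable map $z\mapsto f_k(\cdot,z)$ takes countably many values. We apply Theorem \ref{point} to each of them, and Lemma \ref{three}(c) gives
$$\|Tf_k\|_Z\lesssim\|Mf_k\|_Z\lesssim\|Mf\|_Z.$$
A subsequence of $Tf_k$ converges to $Tf$ a.e., and the monotone convergence property of $\|\cdot\|_Z$ completes the proof.
\end{proof}

\section{Proof of Theorem \ref{stab}}
Let $x\in\R^d$ and $y\in\R^n$. The letters $K,L$ denote cubes in $\R^d$, and $P,Q$ denote cubes in $\R^n$. The remaining variables, if there are any, are
suppressed. All constructions below are explicit and hence measurable in these variables. We use one exponent $\theta$ for both $C_p$ conditions, and keep the notation $[h]=\|h^{1/p}\|_Z$.

\subsection{Reductions}
Given $Q_i,\a_i,\psi_i$ and $\eta$ as in Definition \ref{norm}, we must prove (\ref{CpZ}) for the norm $\|M_x\,\cdot\,\|_Z$. We make the following reductions.

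By monotone convergence, we may assume that there are finitely many cubes, and that the $\a_i$ are bounded and vanish for large $|x|$.
Enlarging the cubes and splitting the family into $3^n$ parts, we may assume that they belong to one lattice $\D$.
Terms with the same cube can be merged, by adding the $\a_i$ and taking the corresponding convex combination of the $\psi_i$.
So we index the terms by $Q\in\D$, with $\a_Q=0$ outside a finite family.
Finally, the claim is trivial for $\eta>8^{-3}$, so we write $\eta=\d^3$ with $\d\le 1/8$.

Put
$$G=\Big(\sum_Q\a_Q(M\chi_Q)^p\Big)^{1/p},\qquad F=\Big(\sum_Q\a_Q\chi_Q\Big)^{1/p}.$$
We may assume that $\|M_xG\|_Z<\infty$. For $Q\in\D$, define the functions of $x$
$$F_Q=\Big(\sum_{Q'\supset Q}\a_{Q'}\Big)^{1/p},\qquad\la_Q=F_Q-F_{\widehat Q}\ge 0.$$
Here and below, $\subset$ and $\supset$ allow equality. Then $F=\sum_Q\la_Q\chi_Q$, and $F_Q\le F(\cdot,y)$ for $y\in Q$. Set
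$$b=\sum_Q\la_Q\psi_Q,$$
so that $b\le F\le G$. We will show that, for every lattice $\K$ in $\R^d$,
\begin{equation}\label{goal}
\|M^{\K}b\|_Z\lesssim\d^{\theta}\|M_xG\|_Z.
\end{equation}

This is enough. Indeed, $\a_Q=F_Q^p-F_{\widehat Q}^p\le pF_Q^{p-1}\la_Q$, and so, for every $\tau>0$,
$$\Big(\sum_Q\a_Q\psi_Q\Big)^{1/p}\le(pF^{p-1}b)^{1/p}\lesssim\tau F+\tau^{1-p}b.$$
Applying $M_x$, using (\ref{goal}), and taking $\tau=\d^{\theta/p}$, we obtain (\ref{CpZ}) for the new norm with the exponent $\theta/(3p)$.

Fix $\K$. For $k\in{\mathbb Z}$ we introduce two families.
\begin{itemize}
\item ${\mathcal Q}_k(x)$ consists of the maximal cubes $Q\in\D$ with $M^{\K}F_Q(x)>2^k$. They belong to our finite family.
\item ${\mathcal K}_k(y)$ consists of the maximal cubes among those $K\in\K$ that are slow for $F(\cdot,y)$ and satisfy $\av{F(\cdot,y)}{K}>2^k$.
\end{itemize}

\subsection{The tails}
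Define
$$\Sigma=\sum_k2^{kp}\sum_{Q\in{\mathcal Q}_k(x)}M\chi_Q(y)^p,\qquad \Sigma'=\sum_k2^{kp}\sum_{K\in{\mathcal K}_k(y)}M\chi_K(x)^p.$$

\begin{lemma}\label{tails}
We have $[\Sigma]+[\Sigma']\lesssim\|M_xG\|_Z$.
\end{lemma}

\begin{proof}
The bound for $\Sigma'$ is Lemma \ref{three}(a) in the variable $x$. To estimate $\Sigma$, note first that
\begin{equation}\label{FG}
F_Q(x)M\chi_Q(y)\le G(x,y).
\end{equation}
Since only finitely many cubes occur, $\Sigma$ is bounded by a finite multiple of $(M_xG)^p$. Thus $[\Sigma]<\infty$.

Every $Q\in{\mathcal Q}_k(x)$ lies in a unique cube $P\in{\mathcal Q}_{k-1}(x)$. Write $\Sigma=\Sigma_1+\Sigma_2$, where $\Sigma_1$ contains the terms with $y\notin 3P$,
and $\Sigma_2$ those with $y\in 3P$.

Consider $\Sigma_1$. Put
$$h_Q(x,y)=\Big(\sum_{Q'\supset Q,\ y\notin 3Q'}\a_{Q'}(x)\Big)^{1/p}.$$
If $y\notin 3P$, then $F_Q\le F_{\widehat P}+h_Q(\cdot,y)$. Since $M^{\K}F_Q(x)>2^k$ and $M^{\K}F_{\widehat P}(x)\le 2^{k-1}$, we get $M^{\K}h_Q(x,y)>2^{k-1}$.
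Summing over $k$ for each $Q$ gives
$$\Sigma_1\lesssim\sum_Q(M^{\K}g_Q)^p,\qquad g_Q(x,y)=h_Q(x,y)M\chi_Q(y).$$
By (\ref{Mchi}), $M\chi_Q(y)\lesssim\frac{|Q|}{|Q'|}M\chi_{Q'}(y)$ when $Q\subset Q'$ and $y\notin 3Q'$. As $p>1$, it follows that
$$\sum_Qg_Q^p=\sum_{Q':\,y\notin 3Q'}\a_{Q'}\sum_{Q\subset Q'}(M\chi_Q)^p\lesssim G^p.$$
Lemma \ref{three}(b) in the variable $x$ now yields $[\Sigma_1]\lesssim\|M_xG\|_Z$.

Next, write $\Sigma_2=\sum_k2^{kp}\Phi_k$. For fixed $x$, the function $\Phi_k$ vanishes outside $U_k=\bigcup_{P\in{\mathcal Q}_{k-1}(x)}3P$.
By (\ref{FG}), $M_xG\ge 3^{-n}2^{k-1}$ on $U_k$, and hence
$$\sum_k2^{kp}\chi_{U_k}\lesssim(M_xG)^p.$$
Given $y\in U_k$, take a cube $P\in{\mathcal Q}_{k-1}(x)$ of largest size with $y\in 3P$. All other such cubes lie in $7P$, and so
$$\Phi_k(y)\le\f_{k,P}(y):=\sum_{Q\in{\mathcal Q}_k(x),\ Q\subset 7P}M\chi_Q(y)^p.$$
Let $E_{k,P}(t)=\{y\in 3P:\f_{k,P}(y)>t\}$. By (\ref{marc}) with $s=2/\theta$, we have $|E_{k,P}(t)|\lesssim t^{-2/\theta}|P|$. For $\Lambda>1$,
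$$\Phi_k\le\Lambda\chi_{U_k}+\sum_{i\ge 0}2^{i+1}\Lambda\sum_{P\in{\mathcal Q}_{k-1}(x)}\chi_{E_{k,P}(2^i\Lambda)}.$$
For each $i$ we apply the $C_p$ condition in $y$ to the cubes $3P$, recalling that $M\chi_{3P}\lesssim M\chi_P$. The result is
$$[\Sigma_2]\lesssim\Lambda^{1/p}\|M_xG\|_Z+\sum_{i\ge 0}(2^i\Lambda)^{1/p-2}[\Sigma].$$
For large $\Lambda$ the last term can be absorbed, and the lemma follows.
\end{proof}

\subsection{Splitting the exceptional set}
Let
$$X_k=\{(x,y):M^{\K}b(x,y)>2^{k+1},\ M_xF(x,y)\le 2^k/\d\}.$$
This set has finite measure. By a {\it vertical segment} we mean a set $\{x\}\times Q$ with $Q\in{\mathcal Q}_k(x)$, and by a {\it horizontal segment} a set
$K\times\{y\}$ with $K\in{\mathcal K}_k(y)$. Segments of the same kind are pairwise disjoint. Since $b\le F$, every point of $X_k$ lies in a vertical segment.
It need not lie in a horizontal one. For $V\subset\R^d\times\R^n$, we denote the sections of $V$ by $V_x\subset\R^n$ and $V^y\subset\R^d$.

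\begin{lemma}\label{hall}
Let $V$ be a measurable union of vertical segments, and $W$ a measurable union of horizontal segments. Let $E$ be the set of points of $X_k\cap V$ that either
belong to $W$ or lie in no horizontal segment. Then
$$|E|\le 2\d(|V|+|W|).$$
\end{lemma}

\begin{proof}
By homogeneity, we may take $k=0$. Let ${\mathcal P}$ be the set of pairs $(K,P)$ in which $K\in\K$ and $P$ is a maximal cube of $\D$ with $\av{F_P}{K}>1$.
For such a pair and every $x\in K$, the set $\{x\}\times P$ is contained in a single vertical segment. Therefore, the set $V^y\cap K$ is the same for all $y\in P$.
We call the pair {\it rich} if this set has measure greater than $\d|K|$, and {\it poor} otherwise.

Let $(x,y)\in E$. Choose $K\ni x$ with $\av{b(\cdot,y)}{K}>2$. As $b\le F$, there is $P\ni y$ with $(K,P)\in{\mathcal P}$. Since $\av{F_{\widehat P}}{K}\le 1$, we have
\begin{equation}\label{wit}
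\sum_{Q\subset P}\av{\la_Q\psi_Q(\cdot,y)}{K}>1.
\end{equation}
We call $(K,P)$ a witness for $(x,y)$. The second condition in the definition of $X_0$ implies that
\begin{equation}\label{upper}
\av{F_Q}{K'}\le 1/\d\quad\text{whenever }x\in K'\text{ and }y\in Q.
\end{equation}
Also, by telescoping, for any cube $L$ and any point $y'$,
\begin{equation}\label{tele}
\sum_{Q\ni y',\ \av{F_Q}{L}\le 1/\d}\av{\la_Q}{L}\le 1/\d.
\end{equation}
We cover $E$ by three sets.

\smallskip
{\it The set $E_1$.} It consists of those $(x,y)\in E$ for which there is a cube $K'\in\K$, containing $x$ and contained in a cube of ${\mathcal K}_0(y)$, with
$|V^y\cap K'|\le\d|K'|$. By the definition of $E$, such a cube $K'$ lies in $W^y$. For fixed $y$, the maximal cubes $K'$ of this kind are disjoint, and $E_1^y\subset V^y$. Hence
$|E_1^y|\le\d|W^y|$, and so $|E_1|\le\d|W|$.

\smallskip
{\it The set $E_2$.} It consists of the points of $E$ that have a rich witness. For $Q\in\D$, let $\Gamma_Q$ be the union of all cubes $K$ with the following two properties:
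there is a rich pair $(K,P)$ with $P\supset Q$, and $\av{F_Q}{K'}\le 1/\d$ for all $K'\in\K$ containing $K$. Put
$$b_1(x,y)=\sum_Q\la_Q(x)\psi_Q(x,y)\chi_{\Gamma_Q}(x).$$
By (\ref{wit}) and (\ref{upper}), $M^{\K}b_1>1$ on $E_2$. The weak type $(1,1)$ of $M^{\K}$ and the bound $\int\psi_Q\,dy\le\eta|Q|$ give
$$|E_2|\le\iint b_1\le\eta\int\Big(\sum_{Q\ni y}\int_{\Gamma_Q}\la_Q\,dx\Big)dy.$$
Fix $y$, and consider the maximal cubes $L\in\K$ with $|V^y\cap L|>\d|L|$. If $Q\ni y$, then each cube $K$ forming $\Gamma_Q$ lies in one of these cubes $L$, and then
$\av{F_Q}{L}\le 1/\d$. By (\ref{tele}),
$$\sum_{Q\ni y}\int_{\Gamma_Q}\la_Q\,dx\le\frac1\d\sum_L|L|\le\frac{1}{\d^2}|V^y|.$$
Since $\eta=\d^3$, we conclude that $|E_2|\le\d|V|$.

\smallskip
{\it The set $E_3=E\setminus(E_1\cup E_2)$.} Let $(x,y)\in E_3$, and let $(K',P')$ be any poor pair with $(x,y)\in K'\times P'$. Then $\av{F(\cdot,y)}{K'}>1$.
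If $K'$ were slow for $F(\cdot,y)$, it would be contained in a cube of ${\mathcal K}_0(y)$, and $(x,y)$ would belong to $E_1$. So $K'$ is fast, and
its maximal average satisfies $1<\o_{K'}\le M_xF(x,y)\le 1/\d$. Different pairs of this kind have different cubes $K'$, and these cubes are nested. Hence the number of such pairs is at most
$1+\log_{3/2}(1/\d)\le 1/\d$.

Now fix $x$. Let ${\mathcal P}(x)$ be the set of poor pairs $(K,P)$ with $x\in K$ and $P\subset V_x$ for which there are at most $1/\d$ poor pairs $(K',P')$ with $x\in K'$ and $P'\supset P$.
By what we have just shown, a witness of any point $(x,y)\in E_3$ belongs to ${\mathcal P}(x)$. Moreover,
$$\sum_{(K,P)\in{\mathcal P}(x)}\chi_P\le\frac1\d\chi_{V_x},$$
as one sees by taking the smallest $P$ in this sum that contains a given point. Using (\ref{wit}), (\ref{upper}), and then (\ref{tele}), we obtain
\begin{eqnarray*}
|(E_3)_x|&\le&\sum_{(K,P)\in{\mathcal P}(x)}\ \sum_{Q\subset P,\ \av{F_Q}{K}\le 1/\d}\int\av{\la_Q\psi_Q(\cdot,y)}{K}\,dy\\
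&\le&\eta\sum_{(K,P)\in{\mathcal P}(x)}\ \sum_{Q\subset P,\ \av{F_Q}{K}\le 1/\d}\av{\la_Q}{K}|Q|\\
&\le&\frac{\eta}{\d}\sum_{(K,P)\in{\mathcal P}(x)}|P|\le\d|V_x|.
\end{eqnarray*}
Thus $|E_3|\le\d|V|$, and the lemma is proved.
\end{proof}

The next step is a continuous version of a standard fact about graphs: if all subgraphs have small average degree, then the edges can be oriented so that
all out-degrees are small (cf. \cite{Ha}). The segments play the role of the vertices, and the points of $X_k$ that of the edges.

\begin{lemma}\label{split}
Up to a null set, $X_k=X_k'\cup X_k''$, where $X_k'$ is covered by vertical segments and has density at most $8\d$ in each of them, and
$X_k''$ is covered by horizontal segments and has density at most $8\d$ in each of them.
\end{lemma}

\begin{proof}
Let $Y_0=X_k$. Given $Y_i$, let $V_i$ and $W_i$ be the unions of those vertical and horizontal segments, respectively, in which $Y_i$ has density greater than $8\d$.
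Assign to $X_k'$ the points of $Y_i\setminus V_i$. Assign to $X_k''$ the points of $Y_i\cap V_i$ that lie in a horizontal segment not contained in $W_i$.
Let $Y_{i+1}$ consist of the remaining points of $Y_i$.

Both $|V_i|$ and $|W_i|$ are at most $|Y_i|/(8\d)$. So Lemma \ref{hall} gives
$$|Y_{i+1}|\le 2\d(|V_i|+|W_i|)\le|Y_i|/2,$$
and almost every point of $X_k$ is assigned at some step.

Let $S$ be a vertical segment. No point of $S$ is assigned to $X_k'$ before the first step $i$ at which $S\not\subset V_i$. Hence $X_k'\cap S\subset Y_i\cap S$, and the latter
set has density at most $8\d$ in $S$. If there is no such step, then $X_k'\cap S$ is empty. The same reasoning applies to horizontal segments.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{stab}]
Suppose that $M^{\K}b>4\d M_xF$ at some point, and choose $k$ so that $2^{k+1}<M^{\K}b\le 2^{k+2}$ there. Then this point belongs to $X_k$. Therefore, almost everywhere,
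$$(M^{\K}b)^p\le(4\d M_xF)^p+4^p\sum_k2^{kp}\big(\chi_{X_k'}+\chi_{X_k''}\big).$$
By Lemma \ref{split}, the $C_p$ conditions in $y$ and in $x$ give, respectively,
$$\Big[\sum_k2^{kp}\chi_{X_k'}\Big]\lesssim\d^{\theta}[\Sigma]\quad\text{and}\quad\Big[\sum_k2^{kp}\chi_{X_k''}\Big]\lesssim\d^{\theta}[\Sigma'].$$
Lemma \ref{tails} now yields (\ref{goal}).
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{ex}}
\begin{proof}[Proof of Theorem \ref{main}]
If $f$ is not zero, then $M_1\cdots M_mf\ge c_f\MR\chi_R$ for some rectangle $R$ and some $c_f>0$. So all three conditions hold trivially when (\ref{fin}) fails.
Assume (\ref{fin}).

We start with $({\rm i})\Rightarrow({\rm ii})$. Define the function norms
$$\|f\|_{Z_0}=\|f\|_{L^p(w)},\qquad\|f\|_{Z_j}=\|M_jf\|_{Z_{j-1}}=\|M_1\cdots M_jf\|_{L^p(w)}.$$
Let $y$ be any of the variables, and let $\psi_i,Q_i$ be as in Definition \ref{norm}. By H\"older's inequality and Lemma \ref{sep}, for almost every $z$,
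$$\int\psi_iw\,dy\le\eta^{1/r'}|Q_i|\av{w(\cdot,z)^r}{Q_i}^{1/r}\lesssim\eta^{1/r'}\int(M\chi_{Q_i})^pw\,dy.$$
Multiplying by $\a_i(z)$, summing over $i$, and integrating in $z$, we see that $Z_0$ satisfies the $C_p$ condition in every variable.
By Theorem \ref{stab} and induction, $Z_j$ satisfies the $C_p$ condition in each of $x_{j+1},\dots,x_m$.

Let $f$ be bounded with compact support. The function $T_{j+1}\cdots T_mf$ belongs to $L^2(\X)$ and vanishes for large $|x_j|$. So Theorem \ref{one} gives
$$\|T_jT_{j+1}\cdots T_mf\|_{Z_{j-1}}\lesssim\|T_{j+1}\cdots T_mf\|_{Z_j}\qquad(j=1,\dots,m).$$
These $m$ inequalities together are (\ref{it}).

The implication $({\rm ii})\Rightarrow({\rm iii})$ is obvious. For $({\rm iii})\Rightarrow({\rm i})$ we use the following theorem of Muckenhoupt \cite{M} and Sawyer \cite{S}:
if (\ref{CF}) holds on $\R^n$ for all Riesz transforms and all bounded compactly supported functions, then (\ref{Cp}) holds, with constants depending only on $n$, $p$ and the constant in (\ref{CF}).
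Thus we may assume that $m\ge 2$.

Write $y=x_j$. Let $T_j$ be any Riesz transform, let $g=g(y)$ be bounded with compact support, and put
$$u(z)=\int|T_jg|^pw(y,z)\,dy,\qquad v(z)=\int(Mg)^pw(y,z)\,dy.$$
For $i\ne j$, let $T_i$ be the first Riesz transform. Given a rectangle $R'=\prod_{i\ne j}Q_i$, let $R''=\prod_{i\ne j}(Q_i+2\ell(Q_i)e_1)$.
Then $|\prod_{i\ne j}T_i\,\chi_{R''}|\gtrsim 1$ on $R'$, and $\MR\chi_{R''}\lesssim\MR\chi_{R'}$. Applying (\ref{it}) to $g(y)\chi_{R''}(z)$, we obtain
$$\int_{R'}u\lesssim\int(\MR\chi_{R'})^pv.$$
By Lemma \ref{diff}, $u\lesssim v$ a.e., with a constant independent of $g$.

Hence, for almost every $z$, the weight $w(\cdot,z)$ satisfies (\ref{CF}) for all Riesz transforms and all step functions with rational data, and $\int(M\chi_Q)^pw(y,z)\,dy<\infty$ for all cubes $Q$.
Any bounded compactly supported $g$ is the $L^2$ limit of uniformly bounded step functions of this kind supported in a fixed cube. Passing to a subsequence, and using Fatou's lemma on the left
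and dominated convergence on the right, we extend (\ref{CF}) to $g$. Therefore $w(\cdot,z)$ satisfies (\ref{Cp}) uniformly in $z$, and Lemma \ref{sep} gives (i).
\end{proof}

For fixed $y$, the weight in the next proof consists of small bumps, in the spirit of \cite{KM}. The $C_p$ condition for all of them is provided by one distant half-line.
The second variable allows the same portion of $f$ to produce a logarithmic singularity in many generations of bumps.

\begin{proof}[Proof of Theorem \ref{ex}]
For each integer $L\ge 3$ we build a tree of intervals. Put
$$N=\lceil L^p\rceil,\qquad s_0=\frac{4^{-L}}{L+2},\qquad s_j=s_{j-1}L^{-j-2}\quad(j\ge 1).$$
To each word $\nu$ of length $j\le N$ in the letters $1,\dots,L$ we attach intervals $I_{\nu}$ and $J_{\nu}$ with $|I_{\nu}|=(L+2)s_j$ and $|J_{\nu}|=L^{-j}$.
For the empty word, these are $I^L=[1+2^{-L},1+2^{-L}+4^{-L}]$ and $[0,1)$.

Let $j<N$, and let $a$ be the left endpoint of $I_{\nu}$. For $l=1,\dots,L$, let $I_{\nu l}$ have left endpoint $a+(l+1)s_j$, and let the intervals $J_{\nu l}$ divide $J_{\nu}$ into $L$ equal parts. Also put
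$$E_{\nu}=[a,a+s_j],\qquad Y_{\nu}=\{y:y\ge\sup J_{\nu}+|J_{\nu}|\}.$$
Since $|I_{\nu l}|\le s_j/2$, we have $I_{\nu l}\subset I_{\nu}$, and distinct intervals of generation $j\ge 1$ are at distance at least $s_{j-1}/2$.
The intervals $E_{\nu}$ from all the trees are pairwise disjoint and lie in $[1,2]$. Define
$$w(x,y)=\chi_{(-\infty,0)}(x)+\sum|E_{\nu}|^{p-1}\chi_{E_{\nu}}(x)\chi_{Y_{\nu}}(y),$$
where the sum runs over all the trees. Then $w\le 1$, and so (\ref{fin}) holds.

To see that $w\in C_p(\R\times\R)$, it suffices by Lemma \ref{sep} to check that every section $u$ of $w$ satisfies
\begin{equation}\label{sup}
\sup_Qu\lesssim\frac{1}{|Q|}\int_{\R}(M\chi_Q)^pu
\end{equation}
for all intervals $Q$. For fixed $x$, the section is a multiple of the indicator of $\R$ or of a half-line, and (\ref{sup}) is clear.
Fix $y$. If $Q$ meets $(-\infty,0)$, the right side of (\ref{sup}) is $\gtrsim 1$. Suppose that $Q$ meets an interval $E_{\nu}$ on which $u\ne 0$.
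If $|Q|\le|E_{\nu}|$, then $E_{\nu}$ contributes $\gtrsim|E_{\nu}|^{p-1}$ to the right side. If $|Q|>|E_{\nu}|$, then $(-\infty,0)$ contributes
$\gtrsim\min(1,|Q|^{p-1})\ge|E_{\nu}|^{p-1}$. This proves (\ref{sup}).

Fix $L$, and let
$$f=f_L=\sum_{\nu}\frac{1}{|I_{\nu}|}\chi_{I_{\nu}\times J_{\nu}},$$
where $\nu$ runs over the words of length $N$ in the $L$th tree. Then $\int f\,dx=\chi_{[0,1)}(y)$.
Suppose that $0\le g\le f$, and that $x$ is at distance at least $\rho$ from the projection of the support of $g$ on the first axis. Then $|H_1g(x,y)|\le\chi_{[0,1)}(y)/\rho$ and
$\MR g(x,y)\le M\chi_{[0,1)}(y)/\rho$. Consequently,
\begin{equation}\label{far}
\|H_1H_2g(x,\cdot)\|_{L^p(\R)}+\|\MR g(x,\cdot)\|_{L^p(\R)}\lesssim 1/\rho.
\end{equation}

By (\ref{far}), the half-plane $x<0$ contributes $O(1)$ to $\iint(\MR f)^pw$. The same is true for all the other trees together, because for $L'\ne L$ we have
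$\text{dist}(I^{L'},I^L)\ge 2^{-L'}/4$, while $\sum|E_{\nu}|^p\le 4^{-L'p}$ in the $L'$th tree.

Now let $\nu$ be a word of length $j<N$ in the $L$th tree, and let $x\in E_{\nu}$. Write $f^{\nu}=f\chi_{I_{\nu}\times J_{\nu}}$. For $j=0$ we have $f^{\nu}=f$. For $j\ge 1$, (\ref{far}) gives
\begin{equation}\label{rest}
\|H_1H_2(f-f^{\nu})(x,\cdot)\|_{L^p(\R)}+\|\MR(f-f^{\nu})(x,\cdot)\|_{L^p(\R)}\lesssim\frac{1}{s_{j-1}}\le\frac{|J_{\nu}|^{1/p}}{Ls_j}.
\end{equation}
The function $f^{\nu}$ has integral $|J_{\nu}|/L$ over each rectangle $I_{\nu l}\times J_{\nu l}$, and $ls_j\le x'-x\le(l+2)s_j$ for $x'\in I_{\nu l}$.
In particular, an interval $I\ni x$ meets at most $|I|/s_j$ of the intervals $I_{\nu l}$. Hence
$$\MR f^{\nu}(x,y)\le\frac{|J_{\nu}|}{Ls_j\,\text{dist}(y,J_{\nu})}\qquad(y\in Y_{\nu}).$$
On the other hand, if $y\in Y_{\nu}$ and $\text{dist}(y,J_{\nu})\le 2|J_{\nu}|$, then the kernel has constant sign on the support of $f^{\nu}$, and
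$$|H_1H_2f^{\nu}(x,y)|\ge\frac{1}{\pi^2}\sum_{l=1}^L\frac{|J_{\nu}|/L}{(l+2)s_j\cdot 3|J_{\nu}|}\gtrsim\frac{\log L}{Ls_j}.$$
We combine these estimates with (\ref{rest}) and note that $\int_{E_{\nu}}|E_{\nu}|^{p-1}dx=s_j^p$. For large $L$ we obtain
$$\iint_{E_{\nu}\times Y_{\nu}}(\MR f)^pw\lesssim\frac{|J_{\nu}|}{L^p},\qquad
\iint_{E_{\nu}\times Y_{\nu}}|H_1H_2f|^pw\gtrsim\frac{|J_{\nu}|(\log L)^p}{L^p},$$
and the first bound holds for all $L$. In each generation the lengths $|J_{\nu}|$ add up to $1$, and there are $N\sim L^p$ generations. Therefore,
$$\|\MR f_L\|_{L^p(w)}\lesssim 1\quad\text{and}\quad\|H_1H_2f_L\|_{L^p(w)}\gtrsim\log L$$
for large $L$, which completes the proof.
\end{proof}

\section{Concluding remarks}
\begin{remark}\label{rem1}
The operators $T_j$ commute, so the maximal operators in (\ref{it}) may be taken in any order.
Also, for $w\in C_p(\X)$ and an arbitrary weight $v$, Theorem \ref{main} shows that $T_1\cdots T_m$ is bounded from $L^p(v)$ to $L^p(w)$, on bounded compactly supported functions,
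as soon as the positive operator $M_1\cdots M_m$ is.
\end{remark}

\begin{remark}\label{rem2}
The constant in (\ref{it}) depends on the operators only through the product of the constants $C_{T_j}$ from Theorem \ref{point}. Each of these is bounded by a multiple of the
sum of the $L^2$ norm and the kernel constants \cite{HRT,L1}. Expanding in spherical harmonics, one therefore extends (\ref{it}) to every Fourier multiplier that is smooth on
$\prod_j(\R^{n_j}\setminus\{0\})$ and homogeneous of degree zero in each variable separately. Our argument does not cover general product singular integrals.

\begin{que}\label{q1}
Does $w\in C_p(\X)$ imply (\ref{it}) with an arbitrary operator of Journ\'e's class \cite{J} in place of $T_1\cdots T_m$?
\end{que}
\end{remark}

\begin{remark}\label{rem3}
Theorem \ref{ex} leaves open the description of the weights that satisfy (\ref{st}). The loss in our example is only logarithmic, and it accumulates over many different levels of $H_1H_2f$.
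This suggests the following analogues of the results of \cite{S} and \cite{L2}.

\begin{que}\label{q2}
Is $C_{p+\e}(\X)$ sufficient for (\ref{st})? Is $C_p(\X)$ sufficient for the weak type version of (\ref{st}), with $L^{p,\infty}(w)$ on the left?
\end{que}
\end{remark}

\end{document}
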